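# Two-dimensional range maximum encodings without the trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Górkiewicz and Satti showed that, for every integer $\kappa\in[1,\log\log n]$, range maximum queries on an $m\times n$ array can be answered in $O(\log^{1/\kappa}n)$ time from an encoding of $O(\kappa mn(\log m+\log\log n))$ bits. We give a short proof of a stronger statement: $O(mn(\log m+\log\log n))$ bits suffice for constant query time. The only outside result used is the one-dimensional encoding. A separate supplement lowers the space to the optimal $O(mn\log m)$ bits, still with constant query time.

## 1. Introduction

A *2D-RMQ encoding* of an $m\times n$ array returns the position of the maximum in any query rectangle, without access to the array. As usual, $m\le n$ (otherwise transpose), and the model is the word RAM with $\Theta(\log n)$-bit words.

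**Previous results.** Brodal, Davoodi and Rao [4], extending Demaine, Landau and Weimann [6], proved that $\Omega(mn\log m)$ bits are necessary. They also obtained constant query time with $O(mn\min\{m,\log n\})$ bits. Brodal, Brodnik and Davoodi [3] matched the lower bound, but without efficient queries. The best known trade-off is due to Gawrychowski, Górkiewicz and Satti.

> **Theorem ([10], Theorem 1.1).** For every integer $\kappa\in[1,\log\log n]$ there is a 2D-RMQ encoding with $O(\kappa mn(\log m+\log\log n))$ bits and query time $O(\log^{1/\kappa}n)$.

To my knowledge, theirs is the only previous proof.

**What is new.** We attain the best space and the best time of this trade-off simultaneously.

**Theorem 1.** *There is a 2D-RMQ encoding with $O(mn(\log m+\log\log n))$ bits and worst-case query time $O(1)$.*

Since $\kappa\ge1$ and $\log^{1/\kappa}n\ge1$, this implies the theorem of [10] for every $\kappa$.

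Like [10], we first reduce a query to comparing two entries. The proof in [10] then repeatedly replaces these entries by predecessors and successors. This requires ranking and lifting structures built from succinct dictionaries, a second tree on the depths of a column tree, and entropy estimates for the space. We need none of these. Each entry stores three small integers in a plain array, and one comparison decides the query.

The idea is to cut the columns into blocks and imagine deleting the entries from lightest to heaviest. At each moment, every block is assigned at most two small *clusters* of blocks, so that two blocks that may need to be compared share a cluster. An entry stores its rank in the clusters its block has when the entry is deleted. The clusters rarely change, so we can afford to write down every change.

Sections 2–4 are the complete proof of Theorem 1. Section 5, which is not needed for it, extends the method to match the lower bound.

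**Theorem 2.** *For $2\le m\le n$ there is a 2D-RMQ encoding with $O(mn\log m)$ bits and worst-case query time $O(1)$.*

**Credit.** Lemma 1 is the opening reduction of [10], a form of the sparse-table technique [1], and we reprove it. The binary tree on columns also appears in [10]. Covering the edges of a graph by small sets, with each vertex in at most two of them, is the idea of domino tree decompositions [2, 7]. Our main point is a cover of this kind that changes little under deletions.

## 2. Two candidates

Pad the array so that $n\ge4$ is a power of two. Break ties arbitrarily and replace the values by their ranks, so that the entries $p$ have distinct weights $w(p)\in\{1,\dots,mn\}$. Logarithms are binary. Put
$$L=\lceil\log(mn)\rceil+1=O(\log n).$$

We use the theorem of Fischer and Heun [9]: a sequence of length $\ell$ has an $O(\ell)$-bit encoding that returns the position of the maximum of any interval in $O(1)$ time.

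**Lemma 1.** *With $O(mn\log 2m)$ bits one can find, for any rectangle $R$ and in $O(1)$ time, two entries of $R$, one of which is the maximum of $R$.*

*Proof.* A *band* is a set of consecutive rows whose size is a power of two. For each of the $O(m\log 2m)$ bands, store the one-dimensional encoding of its $n$ column maxima. Also store the one-dimensional encoding of the whole array, read column by column.

The rows of $R$ are the union of two bands. For each of them, the band's encoding gives the column of its maximum within $R$, and the last encoding then gives the row. ∎

We call these two entries, which may coincide, the *candidates*.

## 3. Clusters

Cut the columns into $t=n/B$ *blocks* of width $B$, where $B$ is a power of two chosen later. The *dyadic intervals* are the nodes of the complete binary tree on the blocks, viewed as sets of blocks. This tree has at most $L$ levels.

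A *time* is a number $y\in\{1,\dots,mn\}$. A row is *live* in a set of blocks at time $y$ if it has an entry of weight at least $y$ in one of those blocks. As time increases, a given row *dies* in a given set of blocks at most once. A block is *live* if some row is live in it.

Blocks $b$ and $b'$, possibly equal, are *linked* at time $y$ if there are a row live in $b$ and a row live in $b'$ such that neither row is live in any block strictly between $b$ and $b'$.

**Lemma 2.** *Let $K=6m^2L$. To every block $b$ and time $y$ one can assign a family $\mathcal C_y(b)$ of at most two sets of blocks, called clusters, such that:*

- *(a) each cluster in $\mathcal C_y(b)$ contains $b$ and has at most $K$ blocks;*
- *(b) if $b$ and $b'$ are linked at time $y$, then $\mathcal C_y(b)$ and $\mathcal C_y(b')$ have a cluster in common;*
- *(c) at most $(K+1)mtL$ pairs $(b,y)$ satisfy $\mathcal C_y(b)\ne\mathcal C_{y+1}(b)$.*

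*Proof.* Fix a time $y$. For a dyadic interval $g$, let $M(g)$ contain, for each row live in $g$, the first and the last block of $g$ in which that row is live. Thus $|M(g)|\le2m$.

Take the maximal dyadic subintervals of $g$ that are disjoint from $M(g)$, and call those containing a live block the *parts* of $g$. Parts are proper subintervals, and every live block of $g$ lies either in $M(g)$ or in exactly one part. Put
$$C(g)=M(g)\ \cup\bigcup_{h\text{ a part of }g}M(h).$$

The *path* of a live block $b$ starts at the interval of all blocks. From an interval $g$, it stops if $b\in M(g)$, and otherwise moves to the part of $g$ containing $b$. Define
$$\mathcal C_y(b)=\{\,C(g): g\text{ is the last or second-last interval on the path of }b\,\}.$$
A block that is not live has an empty path and no clusters.

**(a)** Each of these clusters contains $b$ by construction. By maximality, the sibling of a part of $g$ contains a block of $M(g)$. A block lies in at most $L$ dyadic intervals, so $g$ has at most $2mL$ parts. Hence $|C(g)|\le 2m+2mL\cdot2m\le K$.

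**(b)** Let $g$ be the last interval of the common initial segment of the paths of $b$ and $b'$. By symmetry it suffices to show that $C(g)\in\mathcal C_y(b)$. This is clear if the path of $b$ stops at $g$.

Otherwise that path moves to a part $h$. We have $b'\notin h$, since otherwise the path of $b'$ would move to $h$ too. So the blocks of $h$ on the side of $b$ facing $b'$ all lie strictly between $b$ and $b'$. As $b$ and $b'$ are linked, some row is live in $b$ but in none of those blocks. Thus $b\in M(h)$. The path stops at $h$, and $g$ is its second-last interval.

**(c)** First we count changes of paths. Fix $b$, and consider $\{b\}$ together with the siblings of the dyadic intervals containing $b$. These are at most $L$ intervals. We claim that the path of $b$ is determined by which rows are live in which of them.

Indeed, the path of a live block $b$ is determined by the answers to the questions "does $h$ meet $M(g)$?" for dyadic $h,g$ with $b\in h\subseteq g$. Let $g^-$ and $g^+$ be the portions of $g$ to the left and right of $h$. The answer is yes exactly when some row live in $h$ fails to be live in $g^-$ or fails to be live in $g^+$. Each of $h,g^-,g^+$ is a union of some of the intervals above, which proves the claim. So the path of $b$ changes at most $mL$ times. Over all blocks, this accounts for at most $mtL$ pairs $(b,y)$.

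Now suppose that the path of $b$ is the same at times $y$ and $y+1$, but its clusters differ. The set $C(g)$ depends only on which rows are live in which blocks of $g$. So, for one of the last two intervals $g$ on the path, a row dies in a block of $g$ at this step. The number of pairs $(g,y)$ at which such a death occurs is at most $\sum_g m|g|\le mtL$. Each accounts for at most $K$ blocks $b$, because $b\in C(g)$ at time $y$. ∎

## 4. The encoding

For each block $b$, cut the time axis between $y$ and $y+1$ whenever the clusters of $b$ change or a row dies in $b$. Call the resulting time intervals the *phases* of $b$. By Lemma 2(c), the total number of phases over all blocks is at most
$$t+mt+(K+1)mtL=O(tm^3L^2).\tag{1}$$

The *phase of an entry* $p$ in block $b$ is the phase of $b$ that contains the time $w(p)$. Let $e(p)$ be the last time of this phase, and let $\mathcal C(p)=\mathcal C_{w(p)}(b)$. Both depend only on the block and the phase.

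**Lemma 3.** *If $q$ is the maximum of a rectangle containing $p$, then $e(p)<e(q)$, or $\mathcal C(p)$ and $\mathcal C(q)$ have a cluster in common.*

*Proof.* Let $b$ and $b'$ be the blocks of $p$ and $q$, and put $y=w(q)$. Suppose that $e(p)\ge e(q)$. Then $w(p)\le y\le e(q)\le e(p)$, so $y$ lies in the phase of $p$. Hence $\mathcal C(p)=\mathcal C_y(b)$, and the row of $p$ is still live in $b$ at time $y$. By definition, $\mathcal C(q)=\mathcal C_y(b')$, and the row of $q$ is live in $b'$ at time $y$.

The entries of these two rows in blocks strictly between $b$ and $b'$ lie in the rectangle, so they weigh less than $y$. Thus $b$ and $b'$ are linked at time $y$, and Lemma 2(b) applies. ∎

**Proof of Theorem 1.** Store the structure of Lemma 1. Let $B$ be the least power of two that is at least $m^2L^3$. If $n<B$, each weight has $O(\log m+\log L)$ bits, so we store the weights and compare the candidates directly. Assume now that $n\ge B$.

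*Records.* Give distinct clusters distinct integer names. There are at most $2t\cdot mn$ clusters, so a name takes $O(L)$ bits. For every phase that is the phase of some entry, store an $O(L)$-bit *record* holding its last time and the names of its clusters. The records of a block are stored consecutively, and the block has a pointer to the first one. By (1), all this takes $O(tm^3L^3)=O(mn)$ bits.

*Entries.* For each entry $p$, store in fixed-width fields:

1. the index of its record among the at most $mB$ records of its block;
2. for each of the at most two clusters $C\in\mathcal C(p)$, the rank of $w(p)$ among the weights of all entries in the blocks of $C$.

These are at most three integers, each at most $KmB=(mL)^{O(1)}$. They take $O(\log m+\log\log n)$ bits per entry.

*Query.* Find the two candidates and read their records. If the records name a common cluster, return the candidate of larger rank in that cluster. Otherwise return the candidate whose phase ends later. One candidate is the maximum of the query rectangle, so the answer is correct: by the definition of rank in the first case, and by Lemma 3 in the second. The query takes $O(1)$ time. ∎

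This completes the proof of Theorem 1, and hence of the theorem of [10].

## 5. Supplement: optimal space

Let $m\ge2$. To prove Theorem 2 we use three more published results.

- **Rank** [5, 11]. A bit vector of length $\ell$ can be stored in $O(\ell)$ bits so that the number of ones in any prefix is found in $O(1)$ time.
- **Elias–Fano coding** ([8], with constant-time select [5]). For $U\ge2$, a nondecreasing sequence of at most $k$ integers in $[0,kU]$ can be stored in $O(k\log U)$ bits with $O(1)$-time access.
- **Counting** [3]. The *answer table* of an array lists the position of the maximum of every rectangle. For $2\le m\le s$, the $m\times s$ arrays have $2^{O(ms\log m)}$ distinct answer tables.

**Lemma 4.** *Lemma 2 also holds with at most four clusters per block and time, each having at most $6m^2$ blocks. The bound in (c) remains $O(tm^3L^2)$.*

*Proof.* Fix a time. Regard each set $C(g)$ as a left-to-right sequence of live blocks, and repeat the construction of Lemma 2 inside that sequence. This time allow arbitrary intervals $h$, and take as the parts of $h$ its maximal subintervals disjoint from $M(h)$. Since $M(h)$ contains the first block of $h$, there are at most $2m$ parts. So the new clusters have at most $2m+4m^2\le6m^2$ blocks. Replace each old cluster of $b$ by the at most two new clusters that $b$ receives inside it.

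Linked blocks share an old cluster and remain linked within its sequence. The proof of (b) did not use that the intervals were dyadic, so these blocks share a new cluster.

The construction inside $C(g)$ depends only on which rows are live in which blocks of $g$. Hence the count in (c) applies unchanged. ∎

Define phases, $e(p)$ and $\mathcal C(p)$ from these clusters. The bound (1) and Lemma 3 remain valid.

Call $p,q$ a *candidate pair* if they lie in a rectangle $R$, each is the maximum of its own row within $R$, and one is the maximum of $R$. The proof of Lemma 1 produces such pairs. A candidate pair lying within one block is also a candidate pair of that block, viewed as an array: intersect $R$ with the block.

The next lemma stores ranks by merging monotone chains, as the ranking structure of [10] does.

**Lemma 5.** *Let $B$ be the least power of two that is at least $\min\{n,m^3L^3\}$. With $O(mn\log m)$ bits, any candidate pair lying in two different blocks can be compared in $O(1)$ time.*

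*Proof.* If there is only one block, there is nothing to store. So assume $B\ge m^3L^3$.

Call an entry a *prefix maximum* if it outweighs all entries to its left in its row and block. Define *suffix maxima* symmetrically. In a candidate pair lying in different blocks, the left entry is a suffix maximum and the right entry is a prefix maximum.

Write out the array row by row, and append the reverse of this sequence. In a bit vector, mark the prefix maxima in the first half and the suffix maxima in the second. Call the marked positions *items* and number them consecutively. One rank query converts a candidate into its item number. The items of one row, one block and one half form a *chain*. They are consecutive and increase in weight, and each block has $2m$ chains.

Cut every chain into *runs* of items with the same phase. A second bit vector marks the first item of each run, so another rank query finds the run of an item. By (1) there are $O(tm^4L^2)=O(mn/L)$ runs. We can therefore give each run an $O(L)$-bit record holding the last time and the cluster names of its phase. By Lemma 3, it remains to compare items that share a cluster.

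For a cluster $C$, let $E_C$ be the set of items whose entry $p$ has $C\in\mathcal C(p)$. For $x\in E_C$, let $r_C(x)$ be the number of items of $E_C$ that are not heavier than $x$. It suffices to compute $r_C(x)$. We have $\sum_C|E_C|\le8mn$, and each $E_C$ meets at most $12m^3$ chains.

For every cluster $C$ and every chain meeting $E_C$, list the values $r_C(x)$ of their common items in increasing order. These values lie in $[1,|E_C|]$. Concatenate all the lists, adding to each list the sum of the bounds $|E_C|$ of the lists before it. The result $Z$ is increasing, has at most $8mn$ terms, and has values at most $12m^3\cdot8mn$. Elias–Fano coding stores it in $O(mn\log m)$ bits.

For each cluster $C$ of a run, the items of the run correspond to consecutive positions in one list. Hence
$$r_C(x)=Z[x+\alpha]-\beta,$$
where the $O(L)$-bit integers $\alpha$ and $\beta$ depend only on the run and on $C$. Store these at most four pairs $(\alpha,\beta)$ in the record of the run. ∎

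**Proof of Theorem 2.** Store the structures of Lemmas 1 and 5. Then apply Lemma 5 once more inside every block, treating the block as an $m\times B$ array with its own ranks and its own value of $L$. Pad these structures to equal length so that they can be addressed directly. The total space is $O(mn\log m)$ bits.

We can now compare the candidates unless they lie in the same second-level block. These blocks have a common width $s$ with
$$m\le s=O\big(m^3(\log m+\log\log n)^3\big).$$

If $m\ge\log\log n$, then $ms=m^{O(1)}$. Store the rank of each entry within its second-level block, using $O(\log m)$ bits per entry.

Otherwise $ms=(\log\log n)^{O(1)}$. By the counting bound, the second-level blocks have $2^{O(ms\log m)}=n^{o(1)}$ distinct answer tables, each of $(ms)^{O(1)}$ bits. Store each distinct table once, in $O(n)$ bits altogether. Each second-level block stores the $O(ms\log m)$-bit index of its table. The heavier candidate is the maximum of the smallest rectangle containing both, so one lookup finds it.

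In both cases the space is $O(mn\log m)$ bits and a query takes $O(1)$ time. ∎

## References

1. M. A. Bender and M. Farach-Colton. The LCA problem revisited. *LATIN*, 2000.
2. H. L. Bodlaender and J. Engelfriet. Domino treewidth. *Journal of Algorithms* 24(1), 1997.
3. G. S. Brodal, A. Brodnik and P. Davoodi. The encoding complexity of two dimensional range minimum data structures. *ESA*, 2013.
4. G. S. Brodal, P. Davoodi and S. S. Rao. On space efficient two dimensional range minimum data structures. *Algorithmica* 63(4), 2012.
5. D. R. Clark. *Compact Pat Trees*. PhD thesis, University of Waterloo, 1996.
6. E. D. Demaine, G. M. Landau and O. Weimann. On Cartesian trees and range minimum queries. *Algorithmica* 68(3), 2014.
7. G. Ding and B. Oporowski. Some results on tree decomposition of graphs. *Journal of Graph Theory* 20(4), 1995.
8. P. Elias. Efficient storage and retrieval by content and address of static files. *Journal of the ACM* 21(2), 1974.
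9. J. Fischer and V. Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. *SIAM Journal on Computing* 40(2), 2011.
10. P. Gawrychowski, A. Górkiewicz and S. R. Satti. Near-optimal and efficient encoding for two-dimensional range minimum queries. *ESA*, 2026, LIPIcs 388, article 51. arXiv:2607.04509.
11. G. Jacobson. Space-efficient static trees and graphs. *FOCS*, 1989.
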